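\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ol}{\mathfrak{o}}
\newcommand{\al}{\alpha}
\newcommand{\db}{\mathbf{b}}
\newcommand{\Can}{C^{an}}
\newcommand{\Gl}{G_{L/\Q_p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\Bang}{\mathrm{Ban}_{G}^{adm}(K)}
\newcommand{\Vs}{V_{\sigma\text{-}an}}
\newenvironment{pr}{\noindent\textit{Proof:}}{\hfill $\Box$\par\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Faithful flatness of $p$-adic distribution algebras\\ by gluing analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact locally $L$-analytic group and $\Gl$ the product of its
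Galois conjugates. For $L/\Q_p$ unramified, Schmidt proved that the locally
$L$-analytic distribution algebra of $\Gl$ is faithfully flat over the Iwasawa
algebra of $G$, and obtained an exact and faithful functor on admissible Banach
space representations. We give a short proof, based on Baer's criterion and a
partition of unity, which is valid for every finite Galois extension $L/\Q_p$.
The case $L=\Q_p$, due to Schneider and Teitelbaum, is reproved along the way.
\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}\footnotetext{Mathematics Subject Classification:
22E50, 11S99. Keywords: $p$-adic Lie group, distribution algebra, faithful
flatness, analytic vector.}}

For a compact Lie group $G$ over $\Q_p$, Schneider and Teitelbaum showed that the
map $D^c(G,K)\rightarrow D(G,K)$ from continuous to locally analytic
distributions is faithfully flat ([ST3], Thm.~5.2). This is why the functor
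$F_{\Q_p}$ of analytic vectors is exact and faithful on admissible Banach space
representations. Over a larger base field $L$ both statements fail. Schmidt [Sch1]
found a substitute, in which $G$ is embedded diagonally into the product
$\Gl=\prod_\sigma G_\sigma$ of its Galois conjugates. His main theorem says that
\begin{equation}\label{themap}
D^c(G,K)\longrightarrow D(\Gl,K)
\end{equation}
is faithfully flat if $L/\Q_p$ is unramified. Moreover, base extension along
(\ref{themap}) defines an exact and faithful functor $F$ on admissible Banach
space representations, and $F(V)$ is strongly admissible and contains the
$\sigma$-analytic vectors of $V$ for every $\sigma$ ([Sch1], Thm.~4.6/7). We give
a simpler proof of all these assertions and remove the hypothesis on ramification
(Thm.~\ref{faith} and Thm.~\ref{functor}). The higher analytic vectors studied in
the second half of [Sch1] are a separate topic and are not treated here.

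The only earlier proof known to us is the original one. It takes the theorem of
Schneider and Teitelbaum as input and compares the Banach completions of two
distribution algebras. For this it needs the theorem of Frommer and Kohlhaase on
their structure over completed enveloping algebras ([Ko], Thm.~1.4.2) and the
graded rings of the quotient norms computed in [Sch2]. The comparison comes down
to a Vandermonde determinant over the residue field, which is where ramification
has to be excluded. Flatness is then lifted from graded rings to Banach algebras,
and from these to the Fr\'echet-Stein limit.

We use none of these steps, and work with functions in place of distributions. Put
$A=D^c(G,K)$. By duality it suffices to show that $\Can(\Gl,K)$ is an injective
cogenerator for $A$-modules. This amounts to solving finite systems of equations
$fa_i=f_i$ with $a_i\in A$. The operators $a_i$ act along the cosets of the
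diagonal, and a locally $\Q_p$-analytic function on a coset is the same thing as
a germ of a locally $L$-analytic function around it. Hence a solution on one coset
extends to a solution on a neighbourhood of that coset. Since the coset space is
profinite, these local solutions can be glued. This argument (section~4) is the
entire passage from $\Q_p$ to $L$.

Solving the equations on one coset is the case $L=\Q_p$. We deduce it in section~3
from a division lemma and the Hahn-Banach theorem, so that no flatness theorem is
quoted anywhere. The Fr\'echet-Stein property is needed only in section~5, in
order to speak of admissible locally analytic representations.

Two ideas are borrowed. The agreement of the germs at the identity is observed in
[Sch1], Lem.~4.1, where it serves to identify two hyperenveloping algebras. The
division lemma is a standard basis argument in the spirit of [ST3], Lem.~1.4, and
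the device of lifting generators from characteristic $p$ and then taking the radius
close to $1$ comes from the proof of [ST3], Thm.~4.11. Both ingredients are proved
below in the form in which we need them.

\medskip\noindent
\textit{Notations.} Throughout, $\Q_p\subseteq L\subseteq K$ are finite extensions
(as in [Sch1], Thm.~4.6/7) and $|p|=p^{-1}$. We write $\ol$, $\pi$ and $k$ for the
valuation ring, a prime element and the residue field of $K$. Modules are right
modules. The strong dual of a locally convex space $E$ is $E'_b$. If $G$ is a
locally $L$-analytic group, $G_0$ is the underlying group over $\Q_p$.

\section{Functions and distributions}

In this section we translate faithful flatness into a statement about functions.
Let $\Gamma$ be a compact locally $L$-analytic group and $H\subseteq\Gamma$ a
closed subgroup. We always view $H$ as a locally $\Q_p$-analytic group. Put
\[
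C:=\Can(\Gamma,K),\qquad D:=D(\Gamma,K)=C'_b,\qquad A:=D^c(H,K)=C(H,K)',
\]
where $C(H,K)$ denotes the continuous functions. The ring
$A=K\otimes_\ol\ol[[H]]$ is noetherian ([Laz], V.2.2.4). Restriction of functions
dualizes to an algebra map $A\rightarrow D$.

Besides the Hahn-Banach theorem we use the following facts from functional analysis
([ST1], Thm.~1.1, Prop.~1.2, Lem.~2.1 and [NFA], Prop.~8.8). The space $C$ is of
compact type. Spaces of compact type are reflexive and are stable under finite
products and closed subspaces. The strong dual of a closed subspace is a topological
quotient of the strong dual of the ambient space. A continuous linear surjection
between spaces of compact type is open.

By reflexivity the rule $\langle fa,\mu\rangle=\langle f,a\mu\rangle$, for
$f\in C$, $a\in A$, $\mu\in D$, makes $C$ an $A$-module on which each $a$ acts
continuously. Taking for $\mu$ a Dirac distribution gives
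\begin{equation}\label{action}
(fa)(x)=\int_H f(hx)\,da(h),\qquad x\in\Gamma .
\end{equation}
If $M$ is a finitely generated $A$-module, a presentation of $M$ with $n$ generators
realizes $\Hom_A(M,C)$ as a closed subspace of $C^n$ and $M\otimes_AD$ as a quotient
of $D^n$. We give them the resulting topologies.

Recall that $C$ is an \textit{injective cogenerator} if the functor $\Hom_A(.,C)$ is
exact and vanishes on no nonzero module. By Baer's criterion this means that every
right ideal $J\subseteq A$ satisfies:
\begin{itemize}
\item[(a)] for any $A$-linear $u:J\rightarrow C$ there is $f\in C$ with $u(a)=fa$
for all $a\in J$;
\item[(b)] if $J\neq A$ there is a nonzero $f\in C$ with $fJ=0$.
\end{itemize}

\begin{lem}\label{dual}
Suppose $C$ is an injective cogenerator. Then $A\rightarrow D$ is left and right
faithfully flat, and $M\otimes_AD=\Hom_A(M,C)'_b$ topologically for every finitely
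generated $M$.
\end{lem}
\begin{pr}
Resolve $M$ by finitely generated free modules $P_i$. The complex
$E^i:=\Hom_A(P_i,C)$ consists of finite powers of $C$, and its strong dual is
$P_\bullet\otimes_AD$. By injectivity the image of
$\partial^i:E^i\rightarrow E^{i+1}$ equals $\ker\partial^{i+1}$ for all $i\geq0$.
So this image is closed and $\partial^i$ is open onto it. By Hahn-Banach, a
continuous linear form on $E^i$ which vanishes on $\ker\partial^i$ is therefore the
pullback of one on $E^{i+1}$. For $i=0$ this identifies $M\otimes_AD$ with
$(\ker\partial^0)'_b$, which is the last claim. For $i=1$ it gives
$\mathrm{Tor}_1^A(M,D)=0$, so $D$ is a flat left $A$-module.

If $J\neq A$, the function in (b) is a nonzero linear form on $D/JD$. Thus $D$ is
faithfully flat. Inversion on $\Gamma$ induces compatible anti-automorphisms of $A$
and $D$, which exchange left and right.
\end{pr}

\section{The base field $\Q_p$}

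In this section $L=\Q_p$ and $\Gamma=H$. All radii $r$ lie in $[p^{-1},1)$. We first
\textbf{assume} that $H$ is a uniform pro-$p$ group, with minimal ordered system of
generators $h_1,\dots,h_d$. Put $R:=\ol[[H]]$ and
$\db^\al:=(h_1-1)^{\al_1}\cdots(h_d-1)^{\al_d}$ for $\al\in\N_0^d$. We recall the
classical descriptions of $A$ and $C$ in these coordinates.

\begin{theo}\label{classical} \textbf{(Lazard, Amice)}
\begin{itemize}
\item[\rm(i)] The ring $R$ consists of all series $\lambda=\sum d_\al\db^\al$ with
uniquely determined $d_\al\in\ol$. Such a series is a unit if and only if its
augmentation $\epsilon(\lambda)=d_0$ is a unit.
\item[\rm(ii)] The norms $\|\lambda\|_r:=\sup_\al|d_\al|r^{|\al|}$ on $A=R[1/p]$ are
submultiplicative.
\item[\rm(iii)] For $\bar\lambda\in\bar R:=R/\pi R$ let $\ord\bar\lambda$ be the least
$|\al|$ with $\bar d_\al\neq0$. This defines a complete ring filtration on $\bar R$
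with graded ring $k[X_1,\dots,X_d]$.
\item[\rm(iv)] The Mahler coefficients $c_\al=\langle f,\db^\al\rangle$ identify $C$
with the space of families $(c_\al)$ such that $|c_\al|r^{-|\al|}$ is bounded for
some $r$. One has $\langle f,\lambda\rangle=\sum c_\al d_\al$.
\end{itemize}
\end{theo}

For (i) and (iii) see [DDMS], \S7.4, for (ii) see [ST3], Prop.~4.2, and for (iv) see
[Laz], III.1.3.9. The expansion of any $\lambda\in A$ converges in every norm
$\|.\|_r$. So (iv) says that \textit{$C$ is the space of those linear forms on $A$
which are bounded for some $\|.\|_r$}. Such a form stays bounded when $r$ is
increased.

\begin{lem}\label{division}
Let $J\subseteq A$ be a right ideal. There are $a_1,\dots,a_s\in J\cap R$ and
$c\in\N_0$ such that, whenever $r^c>|\pi|$, every $a\in J$ can be written as
\[
a=\sum_i a_i\lambda_i\quad\text{with }\lambda_i\in A,\quad
\|\lambda_i\|_r\leq r^{-c}\|a\|_r .
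\]
\end{lem}
\begin{pr}
Let $\bar J$ be the image of $J\cap R$ in $\bar R$. Choose finitely many
$a_i\in J\cap R$ with $\bar a_i\neq0$ such that the principal symbols of the
$\bar a_i$ generate the ideal $\mathrm{gr}\,\bar J\subseteq k[X_1,\dots,X_d]$. Put
$n_i:=\ord\bar a_i$ and take $c\geq n_i$ for all $i$. The coefficients of $a_i$ in
degrees $<n_i$ are divisible by $\pi$. Hence $r^c>|\pi|$ implies
$\|a_i\|_r\leq r^{n_i}$.

After scaling we may assume $a\in J\cap R$. We claim that there are $\mu_i\in R$ and
$a'\in J\cap R$ with
\begin{equation}\label{step}
a=\sum_ia_i\mu_i+\pi a',\qquad \|\mu_i\|_r\leq r^{-c}\|a\|_r,\qquad
\|\pi a'\|_r\leq\|a\|_r .
\end{equation}
If $\bar a=0$ take $\mu_i=0$. Otherwise let $n:=\ord\bar a$, so that
$r^n\leq\|a\|_r$. Cancelling principal symbols one after another in the complete
ring $\bar R$ gives $\bar a=\sum\bar a_i\bar\mu_i$ with $\ord\bar\mu_i\geq n-n_i$.
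Lift $\bar\mu_i$ to a series $\mu_i\in R$ without terms of degree $<n-n_i$. Then
$\|\mu_i\|_r\leq r^{n-n_i}\leq r^{-c}\|a\|_r$ and
$\|a_i\mu_i\|_r\leq r^n\leq\|a\|_r$. The difference $a-\sum a_i\mu_i$ lies in
$J\cap\pi R=\pi(J\cap R)$. This proves (\ref{step}).

Now apply (\ref{step}) to $a'$, obtaining $\mu_i'$ and $a''$, and continue. The series
$\lambda_i:=\mu_i+\pi\mu_i'+\pi^2\mu_i''+\cdots$ converge $\pi$-adically in $R$, all
their terms have norm at most $r^{-c}\|a\|_r$, and $a=\sum a_i\lambda_i$.
\end{pr}

\begin{prop}\label{base}
For every compact locally $\Q_p$-analytic group $H$ the $A$-module $\Can(H,K)$ is an
injective cogenerator.
\end{prop}
\begin{pr}
Let $H$ be uniform, let $J$ be a right ideal and take $a_i$ and $c$ as in the lemma.

(a) Given $u$, choose $r$ such that $r^c>|\pi|$ and the finitely many forms $u(a_i)$
are $\|.\|_r$-bounded. The linear form $\ell(a):=\langle u(a),1\rangle$ on $J$
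satisfies $\ell(\sum a_i\lambda_i)=\sum\langle u(a_i),\lambda_i\rangle$. By the lemma
it is $\|.\|_r$-bounded. By Hahn-Banach it extends to a bounded form on $A$, that is,
to some $f\in C$. For $a\in J$ and $\lambda\in A$ we get
$\langle fa,\lambda\rangle=\ell(a\lambda)=\langle u(a),\lambda\rangle$, whence
$u(a)=fa$.

(b) If $J\neq A$, no $a_i$ is a unit, so $|\epsilon(a_i)|\leq|\pi|$. Fix $r$ with
$r^c>|\pi|$. The lemma gives
\[
|\epsilon(a)|\leq|\pi|\,r^{-c}\|a\|_r<\|a\|_r\qquad\text{for all }0\neq a\in J.
\]
On the other hand $\|1-a\|_r<1$ would force $|\epsilon(a)|=\|a\|_r=1$. So $J$ is not
$\|.\|_r$-dense in $A$. By Hahn-Banach some nonzero $f\in C$ vanishes on $J$, and
$fJ=0$ because $J$ is a right ideal.

In general choose an open uniform subgroup $U\subseteq H$ ([DDMS], Cor.~8.34) and put
$B:=D^c(U,K)$. Since $A=\bigoplus_{g\in H/U}gB$, the map
$f\mapsto(a\mapsto(fa)|_U)$ is an isomorphism of $A$-modules
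$\Can(H,K)\simeq\Hom_B(A,\Can(U,K))$. Hence
$\Hom_A(.,\Can(H,K))=\Hom_B(.,\Can(U,K))$, and the claim follows from the uniform
case.
\end{pr}

\section{$\Q_p$-forms}

We return to an arbitrary $L$ and to the notation of section~2. Call $H$ a
\textit{$\Q_p$-form} of $\Gamma$ if there is a chart $t:W\rightarrow L^m$ of $\Gamma$
with $t(1)=0$ whose restriction to $W\cap H$ is a chart of $H$ with image
$t(W)\cap\Q_p^m$. We \textbf{assume} this throughout the section.

\begin{lem}\label{germ}
For $x\in\Gamma$ the map
\[
\rho_x:\Can(\Gamma,K)\longrightarrow\Can(H,K),\qquad\rho_x(f)(h):=f(hx),
\]
is $A$-linear and surjective. If $\rho_x(f)=0$, then $f$ vanishes on $HxN$ for some
open normal subgroup $N\subseteq\Gamma$.
\end{lem}
\begin{pr}
Linearity follows from (\ref{action}). Translating on the right we may assume $x=1$.
In the chart $t$, a germ at $1$ of a locally $L$-analytic function on $\Gamma$ is a
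power series over $K$ in $m$ variables with positive radius of convergence. A germ at
$1$ of a locally $\Q_p$-analytic function on $H$ has the very same description. So
restriction from $\Gamma$ to $H$ is bijective on germs at $1$ and, by translation, at
every point of $H$.

By injectivity on germs, a function with $\rho_1(f)=0$ vanishes on a neighbourhood of
the compact set $H$, hence on some $HN$. By surjectivity on germs, given
$\varphi\in\Can(H,K)$ we can cover $H$ by finitely many compact open sets
$W_j\subseteq\Gamma$ such that $\varphi|_{W_j\cap H}$ has a locally $L$-analytic
extension to $W_j$. Replace $W_j$ by $W_j\setminus\bigcup_{l<j}W_l$. The sets are now
disjoint, and the extensions, together with $0$ on the complement, form a preimage of
$\varphi$.
\end{pr}

\begin{prop}\label{glue}
The $A$-module $\Can(\Gamma,K)$ is an injective cogenerator.
\end{prop}
\begin{pr}
Call $Y\subseteq\Gamma$ \textit{saturated} if it is compact open and $HY=Y$. Each set
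$HxN$ as in the lemma is saturated. By (\ref{action}), multiplication by the
characteristic function $1_Y$ of a saturated set is an $A$-linear endomorphism of
$C$. Let $J$ be a right ideal with generators $a_1,\dots,a_s$.

(a) Let $u:J\rightarrow C$ be $A$-linear and $x\in\Gamma$. Apply Prop.~\ref{base} to
$\rho_x\circ u$ and lift the solution along $\rho_x$. This gives $f_x\in C$ with
$\rho_x(u(a_i)-f_xa_i)=0$ for all $i$. By the lemma the finitely many equations
$u(a_i)=f_xa_i$ hold on a saturated neighbourhood $Y_x$ of $x$. Finitely many
$Y_{x_1},\dots,Y_{x_n}$ cover $\Gamma$. The sets
$Z_j:=Y_{x_j}\setminus\bigcup_{l<j}Y_{x_l}$ are saturated and partition $\Gamma$.
Then $f:=\sum_j1_{Z_j}f_{x_j}$ satisfies
\[
fa_i=\sum_j1_{Z_j}\cdot(f_{x_j}a_i)=\sum_j1_{Z_j}\cdot u(a_i)=u(a_i)
\]
for all $i$, whence $u(a)=fa$ on $J$.

(b) Let $J\neq A$. By Prop.~\ref{base} and surjectivity of $\rho_1$ there is $f\in C$
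with $\rho_1(f)\neq0$ and $\rho_1(fa_i)=0$ for all $i$. By the lemma all $fa_i$ vanish
on a saturated set $Y\supseteq H$. So $1_Yf$ is nonzero and is killed by $J$.
\end{pr}

\section{$\sigma$-analytic vectors}

Let $L/\Q_p$ be \textbf{Galois} and let $G$ be a compact locally $L$-analytic group of
dimension $d$. For $\sigma\in Gal(L/\Q_p)$ the restriction of scalars $G_\sigma$ is
the group $G$ with the charts $\sigma^{-1}\circ z$, where $z$ runs through the charts
of $G$ and $\sigma^{-1}$ is applied to each coordinate. We take
$\Gamma:=\Gl=\prod_\sigma G_\sigma$, and for $H$ the diagonal copy of $G_0$. Then
$A=D^c(G,K)$ and $A\rightarrow D$ is the map (\ref{themap}).

\begin{theo}\label{faith}
The algebra $D(\Gl,K)$ is left and right faithfully flat over $D^c(G,K)$.
\end{theo}
\begin{pr}
By Prop.~\ref{glue} and Lem.~\ref{dual} it suffices to see that the diagonal is a
$\Q_p$-form. Let $z:W\rightarrow L^d$ be a chart of $G$ with $z(1)=0$. By Galois
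theory the $L$-linear map
\[
\theta:L\otimes_{\Q_p}L^d\longrightarrow\prod_\sigma L^d,\qquad
c\otimes y\mapsto(c\,\sigma^{-1}(y))_\sigma
\]
is bijective. So $t:=\theta^{-1}\circ\prod_\sigma(\sigma^{-1}\circ z)$ is a chart of
$\Gamma$ on $\prod_\sigma W$. We have $t((g_\sigma)_\sigma)=1\otimes y$ if and only if
$z(g_\sigma)=y$ for all $\sigma$. Thus the preimage of the $\Q_p$-structure
$1\otimes L^d$ is the diagonal copy of $W$, and there $t$ is the chart $1\otimes z$
of $G_0$.
\end{pr}

We recall the two dualities which define Schmidt's functor. The category $\Bang$ of
admissible Banach space representations is anti-equivalent, via $V\mapsto V'$, to the
category of finitely generated $A$-modules ([ST2], Thm.~3.5). Here
$(\phi g)(v)=\phi(gv)$. The category $\mathrm{Rep}^a_K(\Gamma)$ of admissible locally
analytic representations is anti-equivalent, via the strong dual, to the abelian
subcategory of coadmissible $D$-modules. Every finitely presented module, with its
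quotient topology, is coadmissible ([ST3], \S3, Thm.~5.1 and Thm.~6.3). An admissible
representation is \textit{strongly admissible} if its dual is finitely generated.
Since $A$ is noetherian, $V'\otimes_AD$ is finitely presented, and one puts
\[
F:\Bang\longrightarrow\mathrm{Rep}^a_K(\Gl),\qquad F(V):=(V'\otimes_AD)'_b .
\]
By Lem.~\ref{dual} and reflexivity we have, topologically and naturally in $V$,
\begin{equation}\label{formula}
F(V)=\Hom_A(V',\Can(\Gl,K)),
\end{equation}
where $\Gl$ acts by right translation of functions.

A vector $v\in V$ is \textit{$\sigma$-analytic} if its orbit map $g\mapsto gv$ lies in
$\Can(G_{\sigma^{-1}},V)$. The space $\Vs$ of these vectors carries the topology
induced from $\Can(G_{\sigma^{-1}},V)$. The following description of it is known
(cf.\ [ST3], Thm.~7.1 and [Sch1], Cor.~3.5). We include a direct proof.

\begin{lem}\label{vectors}
Sending $v$ to $\phi\mapsto(g\mapsto\phi(gv))$ is a $G$-equivariant topological
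isomorphism $\Vs\simeq\Hom_A(V',\Can(G_{\sigma^{-1}},K))$, natural in $V\in\Bang$.
\end{lem}
\begin{pr}
Equivariance and naturality are clear from the formula. Replacing $G$ by
$G_{\sigma^{-1}}$ we may assume $\sigma=1$. A presentation
$A^m\rightarrow A^n\rightarrow V'\rightarrow0$ with generators $\phi_i$ is dual to an
exact sequence of Banach spaces
\[
0\longrightarrow V\stackrel{j}{\longrightarrow}C(G,K)^n\longrightarrow C(G,K)^m,
\qquad j(v)=(g\mapsto\phi_i(gv))_i .
\]
So the right-hand side in the lemma is the subspace $E:=j(V)\cap\Can(G,K)^n$ of
$\Can(G,K)^n$. Composing orbit maps with the $\phi_i$ shows that $j$ maps $\Vs$
continuously into $E$.

Since $K$ is discretely valued, $j$ has a continuous linear left inverse $q$ ([NFA],
Prop.~10.5). Consider the map $f\mapsto(g\mapsto q(f(.\,g)))$. It is the composite
\[
\Can(G,K)^n\rightarrow\Can(G\times G,K)^n\rightarrow\Can(G,C(G,K)^n)
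\rightarrow\Can(G,V).
\]
The outer arrows are induced by the multiplication of $G$ and by $q$, and are
continuous. So is the middle one: on a product of balls it is the norm-decreasing
regrouping $\sum c_{\al\beta}x^\al y^\beta\mapsto
\sum_\beta(\sum_\al c_{\al\beta}x^\al)y^\beta$. Because $j(v)(.\,g)=j(gv)$, the
composite sends $j(v)\in E$ to the orbit map of $v$. It therefore gives a continuous
inverse $E\rightarrow\Vs$.
\end{pr}

\begin{theo}\label{functor}
For every finite Galois extension $L/\Q_p$ the following hold.
\begin{itemize}
\item[\rm(i)] $F$ is exact and faithful, and its values are strongly admissible.
\item[\rm(ii)] For each $\sigma$ there is a closed $G_{\sigma^{-1}}$-equivariant
topological embedding $\Vs\rightarrow F(V)$, natural in $V$. Its image is the space of
vectors fixed by $\prod_{\tau\neq\sigma^{-1}}G_\tau$.
\item[\rm(iii)] If $L=\Q_p$ then $F\simeq F_{\Q_p}$.
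\end{itemize}
\end{theo}
\begin{pr}
Under the two dualities $F$ is the functor $M\mapsto M\otimes_AD$. It preserves finite
generation, and it is exact and faithful by Thm.~\ref{faith}. This is (i).

Pullback along the projection $\Gl\rightarrow G_{\sigma^{-1}}$ is a continuous map
$\Can(G_{\sigma^{-1}},K)\rightarrow\Can(\Gl,K)$ which commutes with right translation
by $G_{\sigma^{-1}}$. It is $A$-linear by (\ref{action}), since the projection is the
identity on the diagonal. Restriction to the factor $G_{\sigma^{-1}}$ is a continuous
left inverse, so it is a topological embedding. Its image is the closed subspace of
functions fixed by the other factors. Applying $\Hom_A(V',.)$ and using
(\ref{formula}) and Lem.~\ref{vectors} gives (ii). If $L=\Q_p$ there are no other
factors, whence (iii).
\end{pr}

\noindent
Remark: Only the bijectivity of $\theta$ over $L$ was used. It does not matter whether
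$\theta$ identifies the integral structures, because germs do not see the radius of
convergence. This is why ramification plays no role. Note also that
Prop.~\ref{glue} and Lem.~\ref{dual} apply to any $\Q_p$-form, with $L/\Q_p$ not
necessarily Galois. For example, if $\ol_L$ is the valuation ring of $L$, then
$D(GL_n(\ol_L),K)$ is faithfully flat over $D^c(GL_n(\Z_p),K)$.

\end{document}
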